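\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{$T$-Codes without Intersection Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilten and S\"u\ss{} introduced $T$-codes, which are evaluation codes on varieties with a torus action of codimension one, and bounded their minimum distance by means of intersection theory. We prove their bound from two facts: a function on a curve has as many zeros as poles, and a nonzero polynomial has no more roots than its degree. The argument, which is of the kind used for generalized concatenated codes, treats all dimensions at once. For surfaces it gives their formula. In higher dimensions it replaces their recursion by a closed formula which is never weaker and is sometimes stronger.
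\end{abstract}

\section{Introduction}
Goppa codes come from divisors on curves, and toric codes come from lattice polytopes. The $T$-codes of Ilten and S\"u\ss{} \cite{IS} contain both families. Such a code depends on
\begin{itemize}
\item a curve $Y$ over $\FF_q$, with a set $\CP$ of $l$ rational points;
\item a divisorial polytope, which assigns a $\QQ$-divisor $h^*(u)$ on $Y$ to each point $u$ of a lattice polytope $\Box_h\subset\QQ^m$.
\end{itemize}
These data determine a divisor $D_h$ on a variety $X$ of dimension $m+1$. The code is obtained by evaluating the sections of $D_h$ at $l(q-1)^m$ points.

The main result of \cite{IS} is a lower bound for the minimum distance $d$. When $X$ is a surface it reads
\begin{equation}\label{eq:IS}
d\geq\min_{0\leq\lambda\leq\lambda_0}(l-\lambda)(q-1-\nu(\lambda)),
\end{equation}
see \cite[Prop.~4.3]{IS}. Here $\lambda_0$ is the largest value of $\deg\lfloor h^*(u)\rfloor$ at a lattice point, and $\nu(\lambda)$ is the diameter of the set of lattice points where this degree is at least $\lambda$. For $m\geq2$ the bound is a recursion ending in \eqref{eq:IS}, see \cite[\S4.3]{IS}.

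The proof in \cite{IS}, which is the only one we have found in the literature, follows the method of S.~H.~Hansen \cite{Han} and Ruano \cite{Rua}. The evaluation points are covered by curves, and the zeros of a section on each curve are bounded by an intersection number. This number is computed from a mixed volume formula, which rests on asymptotic Riemann--Roch and is stated under the hypothesis of Kodaira vanishing. On a surface the count is then corrected by the multiplicities of the section along two boundary divisors, which requires the description of invariant Weil divisors.

We show that all of these steps can be omitted. A section is a Laurent polynomial whose coefficients are functions on $Y$, and it is enough to look at one nonzero coefficient, chosen so that its divisor $\lfloor h^*(u)\rfloor$ has least degree.

The counting principle we use is classical. It underlies the bound of Blokh and Zyablov for generalized concatenated codes \cite{BZ}, which was applied to quasi-cyclic codes by Jensen \cite{Jen} and to quasi-abelian codes in \cite{BGSS}. Closest to our argument is Soprunov's inductive bound for generalized toric codes \cite[\S3]{Sop}. The expression of a $T$-code as a sum of product codes, and the idea of sorting lattice points by degree, are already in \cite{IS}. Our contribution is to observe that this principle replaces the intersection theory with no loss, and to derive the resulting formula in all dimensions. We take definitions and examples from \cite{IS}, but use none of its results.

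In section \ref{sec:divisors} we read off the sections of $D_h$ from the charts of $X$. In section \ref{sec:codes} we write down the evaluation map, prove the bound, and compare it with the recursion. A reader who defines $T$-codes as sums of product codes, as in the introduction of \cite{IS}, needs only formula \eqref{eq:ev} and section \ref{sec:bound}. Section \ref{sec:examples} contains two examples.

\section{Divisors on $T$-Varieties}\label{sec:divisors}
Let $Y$ be a smooth, projective, geometrically irreducible curve over $\FF_q$ with function field $K$. Fix a uniformizer $z_P$ at each closed point $P$. For a divisor $G$ on $Y$, let $L(G)$ be its Riemann--Roch space. Let $M=\ZZ^m$, let $N$ be the dual lattice, and write $\chi^u$ for the monomials of $K[M]$.

\subsection{Charts}
This subsection contains only definitions. They are those of \cite[\S\S2--3]{IS}, written over the local rings of $Y$.

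\begin{defn}
A \emph{divisorial polytope} $h^*=\sum_P h_P^*\,P$ consists of a lattice polytope $\Box_h\subset M_\QQ$ and concave piecewise affine functions $h_P^*:\Box_h\to\QQ$, almost all zero, whose graphs have integral vertices. At each vertex $u$ of $\Box_h$, the divisor $h^*(u)$ is required to have positive degree or a principal multiple. We put
\[
A=\Box_h\cap M,\qquad G_u=\lfloor h^*(u)\rfloor\quad(u\in A).
\]
\end{defn}

The associated support functions on $N_\QQ$ are
\begin{equation}\label{eq:h}
h_P(v)=\min_{u\in\Box_h}\bigl(\langle u,v\rangle-h_P^*(u)\bigr).
\end{equation}
The $T$-variety $X\to Y$ is built from polyhedral subdivisions $\Xi_P$ of $N_\QQ$ such that $h_P$ is affine on each cell. In \cite{IS} they are chosen so that $X$ is smooth, which we will not need. The part of $X$ over $\spec\CO_{Y,P}$ is covered by the spectra of the rings
\[
R_{P,\Delta}=\spn\{f\chi^u\mid \ord_Pf+\langle u,v\rangle\geq0\text{ for all }v\in\Delta\}\subset K[M],
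\]
where $\Delta$ runs over the cells of $\Xi_P$. Write $h_P|_\Delta=\langle u_\Delta,\cdot\rangle+a_\Delta$ with $u_\Delta\in M$ and $a_\Delta\in\ZZ$. The line bundle $\CO(D_h)$ is generated on this chart by $z_P^{a_\Delta}\chi^{u_\Delta}$.

\subsection{Global Sections}
The following description of $L(D_h)=\Gamma(X,\CO(D_h))$ is derived in \cite[Prop.~3.12]{IS} from the theory of invariant Weil divisors; see also \cite{PS}. It can be seen directly on the charts.

\begin{prop}\label{prop:sections}
We have $L(D_h)=\bigoplus_{u\in A}L(G_u)\chi^u$.
\end{prop}
\begin{proof}
The space $L(D_h)$ is the intersection of the $M$-graded modules $z_P^{a_\Delta}\chi^{u_\Delta}R_{P,\Delta}$. It is therefore spanned by those $f\chi^u\neq0$ which satisfy, for every $P$,
\begin{equation}\label{eq:local}
\ord_Pf+\langle u,v\rangle\geq h_P(v)\qquad\text{for all }v\in N_\QQ.
\end{equation}
If $u\notin\Box_h$, choose $v$ with $\langle u,v\rangle<\min_{\Box_h}\langle\cdot,v\rangle$. Then \eqref{eq:local} fails for a large multiple of $v$. If $u\in\Box_h$, then $h_P(v)\leq\langle u,v\rangle-h_P^*(u)$ by \eqref{eq:h}. By concavity, equality holds when $v$ is the slope of an affine piece of $h_P^*$ at $u$. So \eqref{eq:local} is equivalent to $\ord_Pf\geq-h_P^*(u)$, and this holds for all $P$ exactly when $f\in L(G_u)$.
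\end{proof}

\section{$T$-Codes and their Minimum Distance}\label{sec:codes}
\subsection{Construction}
As in \cite[\S4.1]{IS}, let $\CP$ be a set of $l$ rational points of $Y$ such that, for each $P\in\CP$, the subdivision $\Xi_P$ has a single vertex $v_P\in N$ and
\[
h_P^*(u)=\langle u,v_P\rangle+b_P,\qquad b_P\in\ZZ.
\]
The $T$-code $\mathcal{C}(Y,h^*,\CP)$ is the image of the map $\ev$ which evaluates $L(D_h)$ at the rational points of the open torus orbits in the fibres over $\CP$. The choice of trivializations at these points only rescales coordinates.

Fix $P\in\CP$ and put $t^u=z_P^{-\langle u,v_P\rangle}\chi^u$. Then
\[
R_{P,\{v_P\}}=\CO_{Y,P}[t_1^{\pm1},\ldots,t_m^{\pm1}],
\]
and the fibre of this chart over $P$ is the open orbit. Since $h_P(v_P)=-b_P$, the bundle $\CO(D_h)$ is generated here by $z_P^{-b_P}$. Dividing a section $s=\sum f_u\chi^u$ by this generator gives $\sum z_P^{h_P^*(u)}f_u\,t^u$. Hence the codeword of $s$ is the following function on $\CP\times(\FF_q^*)^m$:
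\begin{equation}\label{eq:ev}
\ev(s)(P,t)=\sum_{u\in A}\bar f_u(P)\,t^u,\qquad \bar f_u(P):=\bigl(z_P^{h_P^*(u)}f_u\bigr)(P),
\end{equation}
where $f_u\in L(G_u)$ by proposition \ref{prop:sections}. If $h_P^*=0$, then $\bar f_u(P)$ is just $f_u(P)$.

\subsection{Lower Bound on Minimum Distance}\label{sec:bound}
For a function $F$ on a finite set, let $\wt F$ be the number of points where $F$ is nonzero. Put $x_+=\max(x,0)$. The \emph{$i$-th width} of a finite set $S\subset\ZZ^m$ is $\max_{u\in S}u_i-\min_{u\in S}u_i$.

\begin{lem}\label{lem:count}
Let $S\subset\ZZ^m$ have widths at most $w_1,\ldots,w_m$, and let $F_u$, $u\in S$, be $\FF_q$-valued functions on a finite set $E$. Define $F(x,t)=\sum_{u\in S}F_u(x)t^u$ on $E\times(\FF_q^*)^m$. Then for every $u\in S$,
\[
\wt F\geq\wt F_u\cdot\prod_{i=1}^m(q-1-w_i)_+.
\]
\end{lem}
\begin{proof}
Let $m=1$. Whenever $F_u(x)\neq0$, the Laurent polynomial $F(x,t)$ is a power of $t$ times a nonzero polynomial of degree at most $w_1$, so it has at most $w_1$ zeros in $\FF_q^*$. This gives the claim.

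For $m>1$, apply this case to the variable $t_m$ and the set $E\times(\FF_q^*)^{m-1}$. We get $\wt F\geq\wt F'\cdot(q-1-w_m)_+$, where $F'$ is the coefficient of $t_m^{u_m}$ in $F$. As $F_u$ is one of the coefficients of $F'$, we conclude by induction.
\end{proof}

Let $\lambda_0=\max_{u\in A}\deg G_u$. For an integer $0\leq\lambda\leq\lambda_0$, let $\nu_i(\lambda)$ be the $i$-th width of
\[
\Box_{(h,\lambda)}=\{u\in A\mid\deg G_u\geq\lambda\}.
\]

\begin{thm}\label{thm:main}
Every nonzero $s\in L(D_h)$ satisfies
\[
\wt\ev(s)\geq d^*:=\min_{0\leq\lambda\leq\lambda_0}\ (l-\lambda)_+\prod_{i=1}^m\bigl(q-1-\nu_i(\lambda)\bigr)_+.
\]
In particular, $\mathcal{C}(Y,h^*,\CP)$ has minimum distance $d\geq d^*$.
\end{thm}
\begin{proof}
Among the exponents occurring in $s$, choose $u$ with $\lambda:=\deg G_u$ minimal. Then all exponents of $s$ lie in $\Box_{(h,\lambda)}$. The divisor $\divisor(f_u)+G_u$ is effective of degree $\lambda$, and it contains every $P\in\CP$ with $\bar f_u(P)=0$. Thus $0\leq\lambda\leq\lambda_0$ and $\wt\bar f_u\geq(l-\lambda)_+$. Now apply lemma \ref{lem:count} to \eqref{eq:ev}, with $E=\CP$ and $S=\Box_{(h,\lambda)}$.
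\end{proof}

\begin{cor}[{\cite[Prop.~4.3]{IS}}]
Inequality \eqref{eq:IS} holds for every $T$-code on a surface.
\end{cor}
\begin{proof}
Here $m=1$ and $\nu=\nu_1$. If $\lambda_0<l$, each term in \eqref{eq:IS} is at most the corresponding term in $d^*$. If $\lambda_0\geq l$, the term $\lambda=l$ shows that the right side of \eqref{eq:IS} is at most $0$.
\end{proof}

\begin{rem}
If $d^*>0$, the theorem shows that $\ev$ is injective. The code then has dimension $k=\sum_{u\in A}\dim L(G_u)$. Riemann--Roch on $Y$ gives $k\geq\sum_{u\in A}(\deg G_u+1-g(Y))$, with equality if all $G_u$ have degree greater than $2g(Y)-2$; compare \cite[Prop.~4.2]{IS}.
\end{rem}

\begin{rem}
When $E$ is a point, lemma \ref{lem:count} is the known lower bound for the toric code of a box \cite{LS}. Note also that the proof of theorem \ref{thm:main} does not use concavity. It applies to any finite set $A\subset\ZZ^m$ and any divisors $G_u$, if $h_P^*(u)$ in \eqref{eq:ev} is read as the coefficient of $P$ in $G_u$.
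\end{rem}

\subsection{Comparison with the Recursive Bound}
The proof is now complete. It remains to check that for $m\geq2$ nothing has been lost relative to \cite[\S4.3]{IS}.

There, the evaluation points are divided into $n'=l(q-1)^{m-1}$ lines, along which only $t_m$ varies. Each line lies on a complete curve in a fibre of $X\to Y$, and $D_h$ has the same degree $c_m$ on all these curves. A section vanishing on exactly $\mu$ of them has at most
\[
\mu(q-1)+(n'-\mu)c_m
\]
zeros among the evaluation points. (In \cite[(5)]{IS}, $l$ is printed in place of $n'$.) Its weight is thus at least $(n'-\mu)(q-1-c_m)$. The number $\mu$ is then bounded by the largest number of zeros of a nonzero section for the projection
\[
\pr(h^*)_P(u')=\max\{h_P^*(u',j)\mid(u',j)\in A\}.
\]
Repeating this until a surface is reached yields the estimate
\[
d_{\mathrm{rec}}=d'\prod_{i=2}^m(q-1-c_i),
\]
provided that all factors are positive. Here $c_i$ is the degree arising when the $i$-th coordinate is removed, and $d'$ is the right side of \eqref{eq:IS} for $\pr^{m-1}(h^*)$.

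\begin{prop}\label{prop:compare}
In this situation $d^*\geq d_{\mathrm{rec}}$.
\end{prop}
\begin{proof}
Let $w_i$ be the $i$-th width of $A$. We first show that $c_i\geq w_i$. Projection preserves the remaining widths, so it is enough to treat $i=m$. For $P\in\CP$, the elements $z_P^{-h_P^*(u)}\chi^u$ with $u\in A$ satisfy \eqref{eq:local} at $P$, and by \eqref{eq:h} they include a generator of $\CO(D_h)$ on every chart over $P$. So $D_h$ has nonnegative degree on each complete curve in the fibre. On one of our lines, the quotient of two suitable such sections is a nonzero multiple of $t_m^{w_m}$. Hence the degree on the closure of the line is at least $w_m$, and $c_m\geq w_m$.

It follows that $\nu_i(\lambda)\leq c_i$ for $i\geq2$. Let $\lambda_0'$ and $\nu'$ be the data appearing in $d'$. Since $h^*(u)\leq\pr^{m-1}(h^*)(u_1)$ for $u\in A$, we have $\lambda_0\leq\lambda_0'$ and $\nu_1(\lambda)\leq\nu'(\lambda)$. Also $\lambda_0'<l$, because $d'>0$. The term of $d^*$ indexed by $\lambda$ is therefore at least
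\[
(l-\lambda)(q-1-\nu'(\lambda))\prod_{i=2}^m(q-1-c_i)\geq d_{\mathrm{rec}}.\qedhere
\]
\end{proof}

\begin{rem}
A single step of the recursion is also an instance of lemma \ref{lem:count}. Suppose that $h_P^*$ does not depend on $u_m$ for $P\in\CP$, and write $s=\sum_js_j\chi^{(0,\ldots,0,j)}$ with $s_j\in K[\ZZ^{m-1}]$. Each $s_j$ is a section for $\pr(h^*)$, and its codeword is the coefficient of $t_m^j$ in \eqref{eq:ev}. The one-variable case of the lemma gives
\[
\wt\ev(s)\geq(q-1-w_m)_+\cdot\wt\ev(s_j)\qquad\text{for all }j.
\]
Some hypothesis of this kind is implicit in the bound on $\mu$ above. For instance, let $Y$ be elliptic, $l\geq q$, $P\in\CP$, and $h^*(u)=u_2P$ on the unit triangle. Then $\chi^{(1,0)}-1$ vanishes on $l$ lines, while a nonzero section for $\pr(h^*)$ has at most $l-1$ zeros. Theorem \ref{thm:main} and proposition \ref{prop:compare} need no such hypothesis.
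\end{rem}

\section{Examples}\label{sec:examples}
\subsection{Ruled Surfaces}
Following \cite[\S5.1]{IS}, let $\Box_h=[0,a]$ and $h^*(u)=B+uH$, where $B$ and $H$ are effective divisors of degrees $b$ and $\alpha>0$. Assume that $a\leq q-2$ and $b+a\alpha<l$. Let $d_u$ be the minimum distance of the AG code given by $G_u=B+uH$ and $\CP$. Lemma \ref{lem:count} is sharp for these codes. The equality below is a case of the known formula for matrix-product codes with nested constituents \cite{HLR}.

\begin{prop}
We have $d\geq\min_{0\leq u\leq a}d_u\,(q-1-a+u)$, with equality if the support of $H$ is disjoint from $\CP$.
\end{prop}
\begin{proof}
Let $u$ be the smallest exponent of a nonzero section. Then $\bar f_u\neq0$ because $\deg G_u<l$, so $\wt\bar f_u\geq d_u$. The inequality follows from lemma \ref{lem:count} with $S=\{u,\ldots,a\}$.

Now let $H$ avoid $\CP$. Given $u$, choose $f\in L(G_u)$ with $\wt\bar f=d_u$. For $u\leq j\leq a$ we have $f\in L(G_j)$, with the same $\bar f$. If $\eta_1,\ldots,\eta_{a-u}\in\FF_q^*$ are distinct, then $f\chi^u\prod_i(\chi-\eta_i)$ is a section whose codeword has weight $d_u(q-1-a+u)$.
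\end{proof}

We have $d_u\geq l-b-u\alpha$, and $(l-b-u\alpha)(q-1-a+u)$ is concave in $u$. Taking the endpoints recovers the estimate
\[
d\geq\min\{(l-b)(q-1-a),\ (l-b-a\alpha)(q-1)\}
\]
of \cite[\S5.1]{IS}.

\subsection{A Code on a Threefold}
The inequality in proposition \ref{prop:compare} is strict for the threefold of \cite[Ex.~3.6]{IS}. Here $Y=\PP^1$, the polytope $\Box_h$ is a hexagon, and $h^*$ is supported at $0$, $\infty$ and $1$, with the following values.
\[
\begin{array}{c|ccccccc}
u&(-1,0)&(-1,1)&(0,-1)&(0,0)&(0,1)&(1,-1)&(1,0)\\\hline
h_0^*&0&0&-1&0&0&-1&0\\
h_\infty^*&2&2&2&2&1&2&1\\
h_1^*&-1&-1&0&0&0&0&0
\end{array}
\]
Let $q\geq5$, and let $\CP$ consist of the other $l=q-2$ rational points. The degree of $G_u$ is $2$ at the origin and $1$ at the six vertices. Theorem \ref{thm:main} gives
\[
d\geq\min\{(q-2)(q-3)^2,\ (q-3)^3,\ (q-4)(q-1)^2\}=(q-3)^3.
\]
The projection $\pr(h^*)$ has degrees $1,2,2$ at $u_1=-1,0,1$. The term $\lambda=2$ shows that $d'\leq(q-4)(q-2)$, and $c_2\geq2$. Thus
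\[
d_{\mathrm{rec}}\leq(q-4)(q-2)(q-3)=(q-3)^3-(q-3).
\]
Over $\FF_7$ the code has length $180$ and dimension $15$. The theorem gives $d\geq64$, whereas $d_{\mathrm{rec}}\leq60$.

\begin{thebibliography}{BGSS22}

\bibitem[BGSS22]{BGSS}
M.~Borello, C.~G\"uneri, E.~Sa\c{c}{\i}kara, and P.~Sol\'e.
The concatenated structure of quasi-abelian codes.
\emph{Des. Codes Cryptogr.}, 90, 2022. arXiv:1807.01246.

\bibitem[BZ74]{BZ}
E.~L. Blokh and V.~V. Zyablov.
Coding of generalized concatenated codes.
\emph{Probl. Inform. Transm.}, 10(3):218--222, 1974.

\bibitem[Han01]{Han}
S.~H. Hansen.
Error-correcting codes from higher-dimensional varieties.
\emph{Finite Fields Appl.}, 7(4):531--552, 2001.

\bibitem[HLR09]{HLR}
F.~Hernando, K.~Lally, and D.~Ruano.
Construction and decoding of matrix-product codes from nested codes.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 20:497--507, 2009.

\bibitem[IS08]{IS}
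N.~O. Ilten and H.~S\"u\ss{}.
AG codes from polyhedral divisors.
arXiv:0811.2696, 2008. Numbering refers to the arXiv text.

\bibitem[Jen85]{Jen}
J.~M. Jensen.
The concatenated structure of cyclic and abelian codes.
\emph{IEEE Trans. Inform. Theory}, 31(6):788--793, 1985.

\bibitem[LS05]{LS}
J.~Little and R.~Schwarz.
On $m$-dimensional toric codes.
arXiv:cs/0506102, 2005.

\bibitem[PS08]{PS}
L.~Petersen and H.~S\"u\ss{}.
Torus invariant divisors.
arXiv:0811.0517, 2008.

\bibitem[Rua07]{Rua}
D.~Ruano.
On the parameters of $r$-dimensional toric codes.
\emph{Finite Fields Appl.}, 13(4):962--976, 2007.

\bibitem[Sop14]{Sop}
I.~Soprunov.
Lattice polytopes in coding theory.
arXiv:1411.0028, 2014.

\end{thebibliography}
\end{document}
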